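\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort&compress,numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of the cycle symmetry for diffusion processes on the circle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The times at which a stochastic system completes its cycles are basic observables in
probability theory and in nonequilibrium physics. Ge, Jia, and Jiang proved that the time
a diffusion process on the circle takes to complete its first cycle is independent of the
direction of that cycle. Their proof rests on Brownian excursion theory. We prove the same
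theorem, for continuous coefficients and any initial distribution, by evaluating one
Wronskian at two points and stopping one martingale. No time reversal, change of measure,
or approximation is involved. The method also expresses the distribution of the cycle
forming time through the Floquet discriminant of the generator.
\end{abstract}

\section{Introduction}
Enzymes, molecular motors, and colloidal particles in ring-shaped traps are commonly
described by Markov processes that move around a circle. Such a process completes cycles in
both directions, and a driving force may make one direction far more likely than the other.
The duration of a cycle, however, carries no information about its direction. If $T^+$ and
$T^-$ are the first times at which a forward and a backward cycle are completed, then
\begin{equation}\label{symmetry}
P(T^+\leq u\,|\,T^+<T^-) = P(T^-\leq u\,|\,T^-<T^+),\qquad u\geq 0.
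\end{equation}
This identity is known as the cycle symmetry.

For nearest-neighbor walks, \eqref{symmetry} goes back to Samuels \cite{samuels} and Dubins
\cite{dubins}, and Jia, Jiang, and Qian \cite{jjq} extended it to general Markov chains. For
Brownian motion with constant drift it is found in \cite{kendall,pitmanyor}, and for motion
in a periodic potential it was stated in the physics literature by Dagdug and Berezhkovskii
\cite{dagdug}. Ge, Jia, and Jiang \cite[Theorem 3.4]{gjj} established it for all diffusion
processes on the circle with continuous drift and continuous positive diffusion coefficient,
and based their limit theorems and fluctuation theorems on it. They first use It\^{o}'s
excursion measure, Williams' path decomposition, and the time reversal of Bessel processes
to show that Brownian motion is invariant under a partial reversal of time. Girsanov's
theorem and a change of variables then give \eqref{symmetry} for smooth coefficients.
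Continuous coefficients are reached by weak convergence, after a study of the boundaries of
the relevant sets of paths.

Two other approaches to symmetries of this kind appear in statistical physics. The first
works on a discrete ring. Bauer and Cornu \cite{bauer} obtained the symmetry of the
one-sided passage times of the winding number from recursions for their Laplace transforms.
Saito and Dhar \cite{saito} discretized the diffusion and observed that the two roots of a
characteristic equation have a product which does not depend on the Laplace variable. The
second approach starts from time reversal. It was applied to the passage times of entropy
production in \cite{roldan,neri}, through renewal equations and martingales, and recently
to sums of passage times along a cycle in \cite{busiello}. To reach the theorem of
\cite{gjj}, the first approach needs a continuum limit and the second needs a time-reversal
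theorem for the diffusion. Results on one-sided passage times must, in addition, be converted
to the two-sided problem.

In this paper we give a direct proof that needs none of these steps. Let $L$ be the generator
of the diffusion $X$, started at $x$, and let $f$ solve $Lf=\lambda f$ with $f(x)=0$ and
$f'(x)=1$. Since the coefficients have period $1$, the translate $f(\cdot+1)$ is also a
solution. Comparing the Wronskian of the two solutions at $x-1$ and at $x$ gives
\begin{equation*}
f(x-1) = -e^{\gamma}f(x+1),
\end{equation*}
where the constant $\gamma$ does not depend on $\lambda$. Stopping $e^{-\lambda t}f(X_t)$ at
$x\pm1$ then shows that the forward and backward exit distributions have proportional
Laplace transforms, which is \eqref{symmetry}. The only tools are the existence of solutions
of linear ordinary differential equations, It\^{o}'s formula, and the uniqueness theorem for
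Laplace transforms.

These tools are classical, and so are the two ideas that we combine. The use of solutions of
$Lf=\lambda f$ in exit problems goes back at least to Darling and Siegert \cite{darling}.
Applying Abel's identity for the Wronskian over one period is the first step of Floquet theory
\cite{eastham}, and the product formula of Saito and Dhar, which is the closest earlier
argument known to us, is its lattice counterpart. Our contribution is the observation that the
solution vanishing at the starting point settles the two-sided problem at once, with no
smoothness assumption.

Section 2 contains the identity for $f$. Section 3 states the cycle symmetry and completes
its proof. Section 4, which is not needed for that proof, identifies the distribution of the
cycle forming time.

\section{A reflection identity for periodic generators}
Throughout the paper, $b:\mathbb{R}\to\mathbb{R}$ and $\sigma:\mathbb{R}\to(0,\infty)$ are
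continuous functions of period $1$. We write
\begin{equation*}
Lf = \tfrac12\sigma^2f''+bf',\qquad \gamma = 2\int_0^1\frac{b(y)}{\sigma^2(y)}\,dy.
\end{equation*}
The constant $\gamma$ is called the affinity. For $\lambda>0$, the equation $Lf=\lambda f$ is
linear with continuous coefficients and nonvanishing leading coefficient. It therefore has
exactly one solution in $C^2(\mathbb{R})$ with prescribed value and derivative at a given
point.

\begin{proposition}\label{reflection}
Let $x\in\mathbb{R}$ and $\lambda>0$, and let $f$ be the solution of $Lf=\lambda f$ with
$f(x)=0$ and $f'(x)=1$. Then
\begin{equation*}
f(x-1) = -e^{\gamma}f(x+1)\neq 0.
\end{equation*}
\end{proposition}

\begin{proof}
For any two solutions $f$ and $g$, the Wronskian $w=f'g-fg'$ satisfies
$w'=f''g-fg''=-(2b/\sigma^2)w$. Integrating over a period gives
\begin{equation}\label{abel}
w(y-1) = e^{\gamma}w(y),\qquad y\in\mathbb{R}.
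\end{equation}
By periodicity we may take $g=f(\cdot+1)$. Then $w(x)=f(x+1)$ and $w(x-1)=-f(x-1)$, so
\eqref{abel} is the required equality. If $f(x+1)$ were zero, then $f$ would have a positive
maximum over $[x,x+1]$ at an interior point, since $f'(x)>0$. At that point
$Lf\leq 0<\lambda f$, a contradiction.
\end{proof}

\begin{remark}
For standard Brownian motion, $f(y)$ is a multiple of $\sinh(\sqrt{2\lambda}\,(y-x))$, which
is odd about $x$. In general $f$ is not odd. The proposition says that oddness survives at a
distance of one period, up to a factor that is the same for every $\lambda$.
\end{remark}

\section{Proof of the cycle symmetry}
As in \cite{gjj}, let $X$ be the weak solution of
\begin{equation}\label{SDE}
dX_t = b(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
with an arbitrary initial distribution $\nu$, where $W$ is a standard Brownian motion. The
diffusion on the circle is $X$ modulo $1$. We write $P_x$ for the law of the solution started
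at $x$, so that the law of $X$ is $P=\int P_x\,\nu(dx)$.

\begin{definition}
Put $T_0=0$ and $T_n=\inf\{t\geq T_{n-1}:|X_t-X_{T_{n-1}}|=1\}$ for $n\geq1$. If $T_n$ is
finite, the $n$th cycle is called forward or backward according as $X_{T_n}-X_{T_{n-1}}$
equals $1$ or $-1$. Let $T^+$ and $T^-$ be the first of the times $T_n$ at which a forward and
a backward cycle, respectively, is completed. We call $T=T_1$ the cycle forming time.
\end{definition}

A time that does not occur is set equal to $\infty$, so we shall not need to know that these
times are finite. The following is Theorem 3.4 of \cite{gjj}.

\begin{theorem}\label{main}
Let $b:\mathbb{R}\to\mathbb{R}$ and $\sigma:\mathbb{R}\to(0,\infty)$ be continuous with period
$1$, and let $X$ solve \eqref{SDE} with any initial distribution. Then

(i) for every $u>0$, the four probabilities below are positive and
\begin{equation*}
\frac{P(T^+\leq u,\,T^+<T^-)}{P(T^-\leq u,\,T^-<T^+)} = \frac{P(T^+<T^-)}{P(T^-<T^+)}
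= \exp\left(2\int_0^1\frac{b(y)}{\sigma^2(y)}\,dy\right);
\end{equation*}

(ii) for every $u\geq0$,
\begin{equation*}
P(T^+\leq u\,|\,T^+<T^-) = P(T^-\leq u\,|\,T^-<T^+).
\end{equation*}
\end{theorem}

The event $\{T^\pm<T^\mp\}$ is the event that $T<\infty$ and $X_T-X_0=\pm1$, and on it
$T^\pm=T$. The theorem thus concerns the two finite measures on $[0,\infty)$ given by
\begin{equation*}
\mu_\pm(A) = P(T\in A,\ X_T-X_0=\pm1).
\end{equation*}
We denote their Laplace transforms by $\hat\mu_\pm(\lambda)=\int e^{-\lambda t}\mu_\pm(dt)$.
The only probabilistic input is the following standard form of optional stopping.

\begin{lemma}\label{stopping}
Let $X_0=x$, $\lambda>0$, and $h\in C^2(\mathbb{R})$. If $Lh\geq\lambda h$, then
\begin{equation*}
h(x)\leq h(x+1)\hat\mu_+(\lambda)+h(x-1)\hat\mu_-(\lambda),
\end{equation*}
with equality if $Lh=\lambda h$.
\end{lemma}

\begin{proof}
By It\^{o}'s formula,
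\begin{equation*}
e^{-\lambda(t\wedge T)}h(X_{t\wedge T}) = h(x)
+\int_0^{t\wedge T}e^{-\lambda s}(Lh-\lambda h)(X_s)\,ds
+\int_0^{t\wedge T}e^{-\lambda s}(\sigma h')(X_s)\,dW_s.
\end{equation*}
Up to time $T$ the process stays in $[x-1,x+1]$. Hence the stochastic integral has mean zero,
and the left side is bounded. As $t\to\infty$, the left side tends to $e^{-\lambda T}h(X_T)$
on $\{T<\infty\}$ and to $0$ elsewhere. Take expectations and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that
\begin{equation}\label{goal}
\mu_+ = e^{\gamma}\mu_-\qquad\text{and}\qquad P(T\leq u)>0\ \text{ for all }u>0.
\end{equation}
Indeed, $P(T\leq u)=\mu_+([0,u])+\mu_-([0,u])$, so \eqref{goal} makes both terms positive for
$u>0$. Evaluating $\mu_+=e^\gamma\mu_-$ on $[0,u]$ and on $[0,\infty)$ then gives (i), and
dividing these two equalities gives (ii). Both assertions in \eqref{goal} pass from the laws
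$P_x$ to their mixture $P$, so we may assume that $X_0=x$.

For $\lambda>0$, apply Lemma \ref{stopping} to the function $f$ of Proposition
\ref{reflection}:
\begin{equation*}
0 = f(x+1)\hat\mu_+(\lambda)+f(x-1)\hat\mu_-(\lambda)
= f(x+1)\bigl[\hat\mu_+(\lambda)-e^{\gamma}\hat\mu_-(\lambda)\bigr].
\end{equation*}
Since $f(x+1)\neq0$, we have $\hat\mu_+(\lambda)=e^\gamma\hat\mu_-(\lambda)$ for every
$\lambda>0$. A finite measure on $[0,\infty)$ is determined by its Laplace transform
\cite[Section XIII.1]{feller}, so $\mu_+=e^\gamma\mu_-$.

It remains to check positivity. For large $\theta>0$, the number
$\lambda=\frac12\theta^2\min\sigma^2-\theta\max|b|$ is positive, and $h(y)=e^{\theta(y-x)}$
satisfies $Lh\geq\lambda h$. If $P(T\leq u)=0$ for some $u>0$, then Lemma \ref{stopping} gives
\begin{equation*}
1\leq e^{\theta}\bigl[\hat\mu_+(\lambda)+\hat\mu_-(\lambda)\bigr]\leq e^{\theta-\lambda u}.
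\end{equation*}
This fails for large $\theta$, because $\lambda$ grows quadratically in $\theta$.
\end{proof}

\section{Distribution of the cycle forming time}
The same two ingredients determine $\mu_+$ and $\mu_-$ themselves. For $\lambda>0$, the shift
$Sh=h(\cdot+1)$ is an invertible linear map of the two-dimensional space of solutions of
$Lh=\lambda h$.

\begin{definition}
The Floquet discriminant $\Delta(\lambda)$ is the trace of $S$. Explicitly,
$\Delta(\lambda)=h_1(1)+h_2'(1)$, where $h_1$ and $h_2$ are the solutions with
$h_1(0)=h_2'(0)=1$ and $h_1'(0)=h_2(0)=0$.
\end{definition}

\begin{theorem}\label{law}
For any initial distribution of $X$ and any $\lambda>0$,
\begin{equation*}
\hat\mu_+(\lambda)=\frac{1}{\Delta(\lambda)},\qquad
\hat\mu_-(\lambda)=\frac{e^{-\gamma}}{\Delta(\lambda)},\qquad
Ee^{-\lambda T}=\frac{1+e^{-\gamma}}{\Delta(\lambda)}.
\end{equation*}
\end{theorem}

\begin{proof}
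In the basis $h_1,h_2$, the determinant of $S$ is $h_1(1)h_2'(1)-h_2(1)h_1'(1)$, which equals
$e^{-\gamma}$ by \eqref{abel}. The Cayley--Hamilton theorem gives
$S+e^{-\gamma}S^{-1}=\Delta(\lambda)I$. Fix $x$ and choose a solution $h$ with $h(x)=1$. Under
$P_x$, Lemma \ref{stopping} and \eqref{goal} yield
\begin{equation*}
1=\bigl[h(x+1)+e^{-\gamma}h(x-1)\bigr]\hat\mu_+(\lambda)=\Delta(\lambda)\hat\mu_+(\lambda).
\end{equation*}
As $\Delta(\lambda)$ does not depend on $x$, the first formula holds for every initial
distribution. The other two follow from \eqref{goal}.
\end{proof}

\begin{remark}
In particular, the joint distribution of $T$ and $X_T-X_0$ does not depend on the initial
distribution, which recovers \cite[Theorem 4.3]{gjj}. When $\sigma=1$ and $b$ is constant,
$\Delta(\lambda)=2e^{-b}\cosh\sqrt{b^2+2\lambda}$, and Theorem \ref{law} reduces to the
familiar formula $Ee^{-\lambda T}=\cosh b/\cosh\sqrt{b^2+2\lambda}$. For Brownian motion with
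constant drift on the circle, Pitman \cite{pitman} obtained more general Laplace functionals,
those of the local time process at time $T$.
\end{remark}

\end{document}
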